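\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\std}{\mathrm{std}}

\begin{document}
\title{Five-weight binary linear codes from two-to-one functions related to the Welch permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n=2m+1$. We study the binary codes defined by the images of two two-to-one functions on $\gf_{2^n}$: a quadrinomial proposed by Li, Li, Helleseth and Qu, and the derivative of the Welch power function, considered by Ding. We prove that both codes have exactly five nonzero weights and minimum distance $2^{n-2}-2^m$ for every odd $n\ge 9$, which settles both conjectures. For Ding's code we determine the complete weight distribution. For the other code we determine it up to one integer, which we show to be $O(2^{n/2})$. We also determine the weight distribution of the code of dimension $2n$ given by either function.
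\end{abstract}

\section{Introduction}

A binary $[N,k,d]$ code is a subspace of $\gf_2^N$ of dimension $k$ whose least nonzero Hamming weight is $d$. If it has $A_i$ words of weight $i$, then $\sum_i A_iz^i$ is its weight enumerator. It is a $t$-weight code when exactly $t$ nonzero weights occur. Codes with small $t$ are used in secret sharing and in the construction of strongly regular graphs \cite{YD,CK}.

A function $f$ on $\gf_{2^n}$ with $f(0)=0$ gives two such codes by standard constructions \cite{Ding}. With $\tr$ the absolute trace and $D(f)=f(\gf_{2^n})\setminus\{0\}$, they are
$$\C_f=\{(\tr(ax+bf(x)))_{x\in\gf_{2^n}^*}: a,b\in\gf_{2^n}\},\qquad
\C_{D(f)}=\{(\tr(bd))_{d\in D(f)}: b\in\gf_{2^n}\}.$$

Li, Li, Helleseth and Qu \cite{LLHQ} applied both constructions to two-to-one functions. They found the weight distributions of many one-weight and three-weight codes and left the five-weight cases open. For $n=2m+1$ they conjectured that
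$$f_1(x)=x^{3\cdot 2^{m+1}}+x^{2^{m+2}+1}+x^{2^{m+1}+1}+x$$
is two-to-one, and that for $m\ge4$ the code $\C_{D(f_1)}$ has dimension $n$, has its nonzero weights among $2^{n-2}$, $2^{n-2}\pm2^{m-1}$, $2^{n-2}\pm2^m$, and attains the least of these. (The minimum distance is misprinted in the arXiv version of \cite{LLHQ}, with $2^{n-1}$ for $2^{n-2}$.) They also asked for its weight distribution.

A closely related code is the subject of Ding's Conjecture 33 in \cite{Ding}. Its defining set consists of the nonzero values of $(x+1)^{2^m+3}+x^{2^m+3}+1$. Replacing $x$ by $x^{2^{m+1}}$ turns this function into
$$f_0(x)=f_1(x)+x^{2^{m+2}}+x^{2^{m+1}}.$$
Ding conjectured that $\C_{D(f_0)}$ has three weights for $n=5,7$ and five weights for $n\ge9$. Helleseth, Li and Xia \cite{HLX} determined the differential and Walsh spectra of the underlying Welch permutation and showed that there are at most five weights. Recently Wang, Xiong, Yuan, Qiu, Zheng and He \cite{WXY} proved that five weights occur when $n=9d$ with $\gcd(d,6)=1$. They left open the other dimensions and the weight distribution.

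In this paper we prove both conjectures for all odd $n$, and we obtain the following multiplicities.
\begin{itemize}
\item The weight distribution of $\C_{D(f_0)}$ is determined completely (Theorem \ref{Th0}).
\item For $\C_{D(f_1)}$ we find exactly the number of words at each distance from the central weight $2^{n-2}$. The one remaining unknown is the difference between the multiplicities of the two extreme weights. We bound it by $\frac{40}{3}2^m$, but we do not find it in closed form (Theorem \ref{Th1}).
\item The weight distribution of $\C_{f_0}=\C_{f_1}$ is determined completely (Theorem \ref{Th2}).
\end{itemize}

The absolute values of the Walsh transforms are governed by the roots of a cubic. Their signs are harder, because Weil's bound is trivial for exponents of size $2^{n/2}$. We treat $x^{2^{m+1}}$ as a second variable, so that our sums become traces of a square root of Frobenius, as in the theory of the Suzuki groups \cite{DL}. We then bound the number of its eigenvalues by reducing a representation of $S_3$ modulo $3$, in the spirit of Deligne's argument in \cite{Ill}. The bounds are small enough that ten explicit field elements settle the remaining cases.

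Section II collects notation and known results. Section III studies the Walsh transforms of $f_0$ and $f_1$, and Section IV treats the sums that control their signs. Section V gives the parameters of the codes, and Section VI concludes.

\section{Preliminaries}

Throughout, $n=2m+1$, $q=2^n$, $\sigma=2^{m+1}$, $\psi(x)=(-1)^{\tr(x)}$ and $T_0=\ker\tr$. On $\gf_q$ we have $x^{\sigma^2}=x^2$, and the power maps $x^{\sigma+1}$ and $x^{\sigma-1}$ are mutually inverse. The map $x\mapsto x+x^\sigma$ is two-to-one onto $T_0$. We always let $e\in\{0,1\}$.

\subsection{The two functions and their codes}

\begin{Lemma}\cite{Dob}\label{Dob}
The polynomial $g(x)=x^{\sigma+1}+x^3+x$ permutes $\gf_q$.
\end{Lemma}

For $v=x+x^\sigma+e$ we have $v^\sigma+v^2+1=x^{2\sigma}+x^\sigma+1$. Hence
\begin{equation}\label{fg}
f_e(x)=g(x+x^\sigma+e)+e ,
\end{equation}
and both $f_0$ and $f_1$ are two-to-one. Put $W_e(b)=\sum_{x}\psi(bf_e(x))$. The word of $\C_{D(f_e)}$ indexed by $b$ has weight $2^{n-2}-W_e(b)/4$, and orthogonality of characters gives
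\begin{equation}\label{mom}
\sum_{b\ne0}W_e(b)=q,\qquad \sum_{b\neq0}W_e(b)^2=q^2 .
\end{equation}
For $b\neq0$ we have $\sum_v\psi(bg(v))=0$, so \eqref{fg} gives
\begin{equation}\label{W}
W_e(b)=(-1)^e\sum_{v\in\gf_q}\psi\big(b(g(v)+e)+v\big).
\end{equation}
In particular $W_1(b)=-\psi(b)W_0(b)$.

\subsection{Quadratic functions and exponential sums}

Let $Q$ be a quadratic Boolean function on $\gf_q$ with $Q(0)=0$. The radical of its bilinear form has odd dimension $d$, and $Q$ is linear on the radical. The sum $\sum_x(-1)^{Q(x)}$ is $\pm2^{(n+d)/2}$ if $Q$ vanishes on the radical, and $0$ otherwise. Among the $q$ functions $Q(x)+\tr(ax)$, the value $\pm2^{(n+d)/2}$ occurs $2^{n-d-1}\pm2^{(n-d-2)/2}$ times.

We need the three sums
$$K_n=\sum_{x\ne0}\psi(x+x^{-1}),\qquad G_n=\sum_{x\neq0}\psi(x^3+x^{-1}),\qquad C_n=\sum_x\psi(x^3+x).$$

\begin{Lemma}\label{sums}
\begin{enumerate}[(1)]
\item \cite{JH} $-K_n$ and $-G_n$ are the sums of the $n$-th powers of the roots of $X^2+X+2$ and of $X^4+X^3+2X+4$, respectively. These roots have absolute value $\sqrt2$.
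\item \cite{LMW} If $\gcd(k,n)=1$, then $\sum_x\psi(x^{2^k+1}+x)=C_n=\left(\frac2n\right)2^{m+1}$, where $\left(\frac2n\right)$ is the Jacobi symbol.
\item (Conjectured in \cite{JHK}, proved in \cite{AS}.) If $\gcd(k,n)=1$, then $\sum_{x\ne0}\psi(x^{2^k+1}+x^{-1})=G_n$.
\end{enumerate}
\end{Lemma}

The substitutions $s\mapsto s+1$ and $s\mapsto s+\zeta^\sigma$ now give the familiar evaluation
\begin{equation}\label{gold}
\sum_s\psi(s^{\sigma+1}+as)=\begin{cases}0,&\text{if }\tr(a)=0,\\ C_n\,\psi(\zeta^{\sigma+1}+\zeta),&\text{if } a=1+\zeta+\zeta^2.\end{cases}
\end{equation}
Finally, put
$$M_n=\frac{q+1+3G_n-2K_n-2C_n}{48},\qquad L_n=\frac{q+1-3G_n-4K_n+2C_n}{48}.$$
For $n=1,3,5,\dots,17$ the values of $M_n$ are $0,1,0,0,10,44,182,696,2754$. Lemma \ref{sums} also gives
\begin{equation}\label{Mb}
|48M_n-q-1|<19\sqrt q .
\end{equation}

\section{The Walsh transforms of $f_0$ and $f_1$}

Write each $b\in\gf_q^*$ uniquely as $b=\beta^{-\sigma-1}$. We call $b$ \emph{split} if $t^3+t+\beta$ has three roots in $\gf_q$. Let $V_b$ be the radical of the bilinear form of $\tr(bg(v))$.

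\subsection{The values at a root of the cubic}

\begin{Lemma}\label{root}
Let $t\in\gf_q\setminus\gf_2$, $b=(t^3+t)^{-\sigma-1}$ and $w=t^{\sigma+1}$.
\begin{enumerate}[(1)]
\item We have $w\in V_b$ and $\tr(bg(w))=1$.
\item We have
\begin{equation}\label{sign}
W_0(b)=C_n\sum_{\vartheta}\psi\big(\vartheta/t+\zeta^{\sigma+1}+\zeta\big).
\end{equation}
The sum is over those solutions $\vartheta\in\gf_q$ of $\vartheta^\sigma+\vartheta=w+1$ for which $\zeta^2+\zeta=1+\vartheta^\sigma(1+t^{-2})$ has a solution $\zeta\in\gf_q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $u=t/(t+1)$, $U=u^\sigma$, $X=x^\sigma$ and $s=u^2(x+X+t^{-\sigma})$. We claim that
\begin{equation}\label{key}
\tr(bg(wx))=\tr(s^{\sigma+1}+x)\qquad\text{for all }x\in\gf_q .
\end{equation}
Direct expansion gives
\begin{align*}
bg(wx)&=u^2U^2x^3+u^2(U+U^2)xX+(1+u^2)(1+U^2)x,\\
s^{\sigma+1}&=u^2U^2(xX+x^3+x^2X+X^2)+(1+u^2)U^2(x+X)+(U+U^2)\big(u^2(X+x^2)+1+u^2\big).
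\end{align*}
The trace is invariant under squaring and under $y\mapsto y^\sigma$. So the two members of each of the pairs
$$(u^2U^2x^2X,\ u^2UxX),\quad(u^2U^2X^2,\ u^2Ux^2),\quad(u^2U^2x^2,\ u^2UX),\quad(U^2X,\ u^2x),\quad(u^2U^2,\ u^2U)$$
have equal traces, and \eqref{key} follows.

The element $s$ is unchanged by $x\mapsto x+1$. Hence $\tr(bg(v+w))=\tr(bg(v))+1$ for all $v$, which proves (1).

By \eqref{W} and \eqref{key}, $W_0(b)=\sum_x\psi(s^{\sigma+1}+(w+1)x)$. If $\tr(w)=0$, then $x\mapsto x+1$ shows that this sum is zero, and there is no $\vartheta$. Otherwise there are two solutions $\vartheta$, differing by $1$, and $\tr((w+1)x)=\tr(\vartheta^\sigma y)$ for $y=x+X$. Here $y$ runs twice over $T_0$, while $\sum_\vartheta\psi(\vartheta^\sigma y)=0$ for $y\notin T_0$. So we may sum over both $\vartheta$ and all $y\in\gf_q$. Since $y=(1+t^{-2})s+t^{-\sigma}$, we get
$$W_0(b)=\sum_\vartheta\psi(\vartheta/t)\sum_s\psi\big(s^{\sigma+1}+\vartheta^\sigma(1+t^{-2})s\big),$$
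and \eqref{gold} proves (2).
\end{proof}

\subsection{The absolute values}

Let $\mathbb U$ be the subgroup of order $q+1$ in $\gf_{q^2}^*$, let $\omega\in\mathbb U$ have order $3$, and put $\tau(\mu)=\mu+\mu^{-1}$. The ordered triples of roots of the split cubics are exactly
\begin{equation}\label{triples}
(t_0,t_1,t_2)=\big(\tau(\mu),\tau(\omega\mu),\tau(\omega^2\mu)\big),\qquad \mu\in\mathbb U\setminus\langle\omega\rangle .
\end{equation}
Indeed, $\tau(\mu)^3+\tau(\mu)=\tau(\mu^3)$, and $\mu\mapsto(t_0,t_1)$ maps $\mathbb U$ bijectively onto the $q+1$ points of the conic $t_0^2+t_0t_1+t_1^2=1$. In particular there are $(q-2)/6$ split $b$.

The dimensions in the next lemma also follow from the Walsh spectrum of $g$ in \cite{HLX}. What we need is the explicit basis.

\begin{Lemma}\label{rad}
If $b$ is split, with roots $t_0,t_1,t_2$, then the elements $w_i=t_i^{\sigma+1}$ form a basis of $V_b$. Otherwise $\dim V_b=1$.
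\end{Lemma}

\begin{proof}
Let $b$ be split. The $w_i$ are distinct elements of $V_b$, and the linear form $\tr(bg(\cdot))$ on $V_b$ equals $1$ on each of them. So they are independent.

Now we count the pairs $(b,w)$ of nonzero elements with $w\in V_b$. For fixed $w$, the number of such $b$ is $|\ker\ell_w|-1$, where
$$\ell_w(x)=g(wx+w)+g(wx)+g(w)=w\big((w^\sigma+w^2)y+w^2y^\sigma\big),\qquad y=x+x^\sigma .$$
For $w=1$ this vanishes only if $y=0$. For $w\ne1$ it also vanishes if
$$y=(1+w^{\sigma-2})^{\sigma+1}=1+w^{\sigma-2}+w^{2-2\sigma}+w^{-\sigma},$$
and this element has trace $1+\tr(1/w)$. So $|\ker \ell_w|=4$ for $q/2-1$ values of $w$, and $|\ker \ell_w|=2$ for the others. Therefore $\sum_{b\ne0}(|V_b|-1)=2q-3$.

Every term of this sum is at least $1$, and $(q-2)/6$ terms are at least $7$. These lower bounds already add up to $2q-3$, so they are all equalities.
\end{proof}

\begin{Prop}\label{abs}
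If $b$ is split, then $W_e(b)\in\{0,\pm2^{m+2}\}$. For every other $b\neq0$, $W_e(b)\in\{0,\pm2^{m+1}\}$. Exactly $M_n$ elements $b\neq0$ satisfy $|W_e(b)|=2^{m+2}$, and exactly $L_n$ split $b$ satisfy $V_b\subseteq T_0$.
\end{Prop}

\begin{proof}
The first two assertions follow from \eqref{W} and Lemma \ref{rad}. For split $b$, Lemma \ref{root} shows that $W_e(b)\ne0$ if and only if $\tr(w_i)=1$ for all $i$. By \eqref{triples}, the two counts are therefore
\begin{equation}\label{prod}
\frac1{48}\sum_{\mu\in\mathbb U}\ \prod_{i=0}^2\big(1\mp\psi(w_i)\big).
\end{equation}
The three extra values $\mu\in\langle\omega\rangle$ contribute nothing, since for them the $w_i$ are $0,1,1$ in some order.

Write $\{\sigma+1,\sigma-1\}=\{k,l\}$ with $3\mid l$. As $kl\equiv-3\pmod{q+1}$, we have $\gcd(k,q+1)=1$ and $\gcd(l,q+1)=3$. Moreover $w_i=\tau(\omega^{ik}\mu^k)+\tau(\mu^l)$. Hence $w_i+w_j=\tau(\omega^{hk}\mu^k)$ for $\{h,i,j\}=\{0,1,2\}$, and $w_0+w_1+w_2=\tau(\mu^l)$.

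An element $t\ne0$ has $1-\psi(1/t)$ preimages under $\tau$ in $\mathbb U$, and $1+\psi(1/t)$ preimages in $\gf_q^*$. The element $0$ has one preimage in each. With Lemma \ref{sums}(3) this gives
$$\sum_{\mathbb U}\psi(w_i)=-G_n,\qquad \sum_{\mathbb U}\psi(w_i+w_j)=-K_n,\qquad \sum_{\mathbb U}\psi(\tau(\mu^3))+\sum_{\gf_q^*}\psi(\tau(\mu^3))=2C_n .$$
Cubing permutes $\gf_q^*$, so the sum over $\gf_q^*$ is $K_n$. Thus $\sum_{\mathbb U}\psi(w_0+w_1+w_2)=2C_n-K_n$. Expanding \eqref{prod} now gives $M_n$ and $L_n$.
\end{proof}

\subsection{Some explicit values}

Suppose that $3\mid n$, and take $t\in\gf_8$ with $t^3+t=1$. Then $t^\sigma=t^4$, and the pairs $(\vartheta,\zeta)$ in \eqref{sign} are $(t^2,t)$ and $(t^2+1,0)$. Each contributes $-1$, so
\begin{equation}\label{one}
W_0(1)=W_1(1)=-2C_n\qquad(3\mid n).
\end{equation}
This equals $8$, $-2^6$ and $-2^9$ for $n=3,9,15$.

Table \ref{cert} lists ten further values. A field element is written as a polynomial in a root of the stated irreducible polynomial, in hexadecimal; for example, \texttt{122} stands for $x^8+x^5+x$. The entries $\zeta$ and $\zeta'$ belong to $\vartheta$ and $\vartheta+1$ in \eqref{sign}. In every row the two terms of \eqref{sign} agree, so $|W_e(b)|=2^{m+2}$. Each row can be checked by substitution in Lemma \ref{root}, or by evaluating $W_e(b)$ directly.

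\begin{table}[!t]
\centering
\caption{Elements $b=(t^3+t)^{-\sigma-1}$ with $|W_e(b)|=2^{m+2}$}\label{cert}
\begin{tabular}{ccccccccc}
\hline
$n$ & Polynomial & $t$ & $\vartheta$ & $\zeta$ & $\zeta'$ & $\tr(b)$ & Sign of $W_0$ & Sign of $W_1$\\
\hline
9 & $x^9+x^4+1$ & \texttt{122}&\texttt{12C}&\texttt{112}&\texttt{128}&1&$+$&$+$\\
11& $x^{11}+x^2+1$ & \texttt{0A4}&\texttt{372}&\texttt{446}&\texttt{0BE}&1&$+$&$+$\\
  & & \texttt{0DA}&\texttt{7F6}&\texttt{4AA}&\texttt{302}&0&$+$&$-$\\
  & & \texttt{0FC}&\texttt{1D0}&\texttt{3CC}&\texttt{55E}&1&$-$&$-$\\
  & & \texttt{4C0}&\texttt{4DC}&\texttt{10A}&\texttt{296}&0&$-$&$+$\\
13& $x^{13}+x^4+x^3+x+1$ & \texttt{0188}&\texttt{0BD4}&\texttt{0BEA}&\texttt{065C}&0&$+$&$-$\\
  & & \texttt{0DC0}&\texttt{11DE}&\texttt{018A}&\texttt{1390}&0&$-$&$+$\\
15& $x^{15}+x+1$ & \texttt{352C}&\texttt{487E}&\texttt{22B4}&\texttt{5288}&1&$+$&$+$\\
17& $x^{17}+x^3+1$ & \texttt{01651}&\texttt{0C0E6}&\texttt{1B142}&\texttt{11134}&1&$+$&$+$\\
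  & & \texttt{07F30}&\texttt{164DC}&\texttt{1F064}&\texttt{05D14}&0&$+$&$-$\\
\hline
\end{tabular}
\end{table}

\section{Sums of the Walsh transforms over the split elements}

Define
$$\Delta_e(n)=|\{b\ne0:W_e(b)=2^{m+2}\}|-|\{b\ne0:W_e(b)=-2^{m+2}\}|.$$
Let $\sgn$ and $\std$ be the sign character and the two-dimensional irreducible character of $S_3$. For $\rho\in\{\sgn,\std\}$, let $\rho(\beta)$ be the value of $\rho$ at the permutation that $t\mapsto t^q$ induces on the roots of $t^3+t+\beta$. Put
$$E_{e,\rho}(n)=\sum_{\beta\in\gf_q^*}\rho(\beta)\,W_e(\beta^{-\sigma-1}).$$
The regular character of $S_3$ is $1+\sgn+2\,\std$. So Proposition \ref{abs} and \eqref{mom} give
\begin{equation}\label{DE}
6\cdot2^{m+2}\Delta_e(n)=q+E_{e,\sgn}(n)+2E_{e,\std}(n).
\end{equation}
This section proves the following result.

\begin{Prop}\label{eig}
For each $(e,\rho)$ there are complex numbers $\lambda_1,\dots,\lambda_r$, independent of $n$ and with $|\lambda_i|\le2$, such that $E_{e,\rho}(n)=\sum_i\lambda_i^n$ for all odd $n\ge1$. For $(e,\rho)=(0,\sgn)$, $(0,\std)$, $(1,\sgn)$, $(1,\std)$ one can take $r\le3$, $10$, $23$, $68$, respectively.
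\end{Prop}

We use \'etale cohomology over $\overline{\gf}_2$; see \cite{Milne} for the standard facts. We write $\chi_c$ for the Euler characteristic with compact supports, and $\cL(H)$ for the rank one sheaf attached to the double cover $r^2+r=H$. This sheaf can be taken with coefficients in $\mathbb Z_3$, $\mathbb Q_3$ or $\gf_3$. It satisfies $\cL(H^2)\cong\cL(H)$, and over $\overline{\gf}_2$ it does not change when a constant is added to $H$. Orthogonality of characters takes the form
\begin{equation}\label{orth}
H_c^{k+2}\big(Y\times\A^1_z,\cL(H+zH')\big)\cong H_c^k\big(\{H'=0\},\cL(H)\big)
\end{equation}
for functions $H,H'$ on $Y$. In particular, $\cL(z)$ has no cohomology on $\A^1$.

Let $Z=\Gm^2\times\A^2$, with coordinates $(\beta,B,v,V)$, and let
$$\Phi(\beta,B,v,V)=(B,\beta^2,V,v^2).$$
Then $\Phi^2$ is the Frobenius map over $\gf_2$. For odd $n$, the fixed points of $\Phi^n$ are the points $(\beta,\beta^\sigma,v,v^\sigma)$ with $\beta\in\gf_q^*$ and $v\in\gf_q$. Put
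$$P_1=v(V+v^2+1)+e,\qquad P_2=P_1\circ\Phi=V(v+V+1)^2+e,$$
$$R=\frac{P_1}{\beta B}+v,\qquad F=R+R\circ\Phi=\frac{\beta P_1+P_2}{\beta^2B}+v+V .$$
At a fixed point of $\Phi^n$, the function $R$ equals $b(g(v)+e)+v$.

\subsection{Betti numbers}

In this subsection the coefficients are $\gf_3$. For $i,j\in\{0,1\}$, let $\cM_{ij}=\cL(F+i/\beta+j/B)$ on $Z$, and let $h_{ij}=\sum_k\dim H^k_c(Z,\cM_{ij})$. The map $\Phi$ is a universal homeomorphism and $\Phi^*\cM_{ij}\cong\cM_{ji}$, so $h_{01}=h_{10}$.

\begin{Lemma}\label{fib}
We have $H_c^k(Z,\cM_{ij})=0$ unless $k\in\{4,5\}$. Moreover $h_{1j}\le h_{0j}+6$.
\end{Lemma}

\begin{proof}
The groups vanish for $k<4$ because $Z$ is smooth and affine of dimension $4$. Apply \eqref{orth} with $z=1/B$. The slice $z=0$ has no cohomology, because of the term $v+V$. Hence
\begin{equation}\label{surf}
H^{k+2}_c(Z,\cM_{ij})\cong H^k_c\big(S_j,\cL(v+V+i/\beta)\big),\qquad S_j=\{\beta P_1+P_2=j\beta^2\}\subset\Gm\times\A^2 .
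\end{equation}

Each fibre of $S_j$ over $\beta\in\Gm$ is an affine cubic curve with leading form $\beta v^3+v^2V+V^3$. It has three distinct points at infinity, in the directions $V=tv$ with $t^3+t=\beta$. Since $t\ne1$, the function $v+V$ has a simple pole at each of them. So $\cL(v+V)$ is nontrivial on every component, and on the fibre it has cohomology only in degree $1$. A reduced projective cubic has Euler characteristic at least $0$. The Grothendieck--Ogg--Shafarevich formula therefore bounds the dimension of this $H^1_c$ by $3+3=6$.

These groups form a constructible sheaf $\cH_j$ on $\Gm$, and
$$H^{k+3}_c(Z,\cM_{ij})\cong H^k_c\big(\Gm,\cH_j\otimes\cL(i/\beta)\big).$$
This proves the first assertion.

Let $d=\dim H^2_c(\Gm,\cH_j\otimes\cL(1/\beta))$. On a dense open set, $\cH_j$ has the quotient $\cL(1/\beta)^{\oplus d}$, with kernel of rank at most $6-d$. Tensoring with $\cL(1/\beta)$ changes only the Swan conductor at $0$. It lowers that of the quotient by $d$, and it raises that of the kernel by at most $6-d$. Hence
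$$h_{1j}=-\chi_c\big(\Gm,\cH_j\otimes\cL(1/\beta)\big)+2d\le-\chi_c(\Gm,\cH_j)+6\le h_{0j}+6 .\qedhere$$
\end{proof}

\begin{Lemma}\label{betti}
If $e=1$, then $h_{00}\le11$, $h_{01}=h_{10}\le17$ and $h_{11}\le23$. If $e=0$, then $h_{00}=3$, $h_{01}=h_{10}=2$ and $h_{11}=3$.
\end{Lemma}

\begin{proof}
In the coordinates $b=1/(\beta B)$ and $c=1/(\beta^2B)$, the space $Z$ is the open set $bc\ne0$ of $\A^4$, and $F=bP_1+cP_2+v+V$. Let $\Gamma_i$ be the plane curve $P_i=0$. Up to shifts by even degrees, \eqref{orth} identifies the cohomology of $\cL(F)$ on $\A^4$, on $\{c=0\}$ and on $\{b=0\}$ with that of $\cL(v+V)$ on $\Gamma_1\cap\Gamma_2$, on $\Gamma_1$ and on $\Gamma_2$. On $\{b=c=0\}$ there is no cohomology.

\textbf{Case $e=1$.} The leading forms of $P_1$ and $P_2$ are coprime, so $|\Gamma_1\cap\Gamma_2|\le9$. The curve $\Gamma_1$ is a copy of $\Gm$ with coordinate $v$, on which $v+V=v^2+v+1+1/v$. The curve $\Gamma_2$ is a copy of $\Gm$ with coordinate $v+V+1$. On each curve the cohomology of $\cL(v+V)$ has total dimension $1$. Thus $h_{00}\le11$. Lemma \ref{fib} and the equality $h_{01}=h_{10}$ give the other bounds.

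\textbf{Case $e=0$, $j=1$.} Let $t_0,t_1,t_2$ be the roots of $t^3+t+\beta$. Computing the resultant of this cubic and $t^2+vt+V$ gives
$$\beta^2+\beta P_1+P_2=\prod_i(V+t_iv+t_i^2).$$
So every fibre of $S_1$ is a triangle, and $\cL(v+V)$ has no cohomology on any of its three lines. By the normalization sequence, the cohomology of $S_1$ is, up to a shift, that of the curve of vertices, twisted by the character that exchanges the two branches.

The vertices are $(v,V)=(t,t^2+1)$ with $\beta=t^3+t$ and $t\in\A^1\setminus\{0,1\}$. On this curve $\cL(v+V)$ is trivial. The two branches correspond to the roots $t'$ of $t'^2+tt'+t^2+1$, so the character is $\cL(1/t)$. Also
\begin{equation}\label{disc}
\frac1\beta=\frac1t+\frac1{t+1}+\frac1{(t+1)^2},\qquad\text{so that}\qquad \cL(1/\beta)\cong\cL(1/t).
\end{equation}
Thus $h_{01}$ and $h_{11}$ are the total dimensions for $\cL(1/t)$ and for the constant sheaf on $\A^1\setminus\{0,1\}$. These are $2$ and $3$.

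\textbf{Case $e=0$, $i=j=0$.} Now $\Gamma_1\cap\Gamma_2=\{(0,0),(0,1),(1,0)\}$. Each of $\Gamma_1,\Gamma_2$ consists of two copies of $\A^1$ meeting in one point. The sheaf $\cL(v+V)$ is trivial on one copy and has no cohomology on the other, so its Euler characteristic is $0$. Hence $\chi_c(Z,\cM_{00})=3$. It remains to show that $H^5_c(Z,\cM_{00})=H^3_c(S_0,\cL(v+V))$ vanishes.

This group is the anti-invariant part of $H_c^3(\widetilde S,\gf_3)$, where $\widetilde S$ is the double cover $x^2+x=v+V+1$ of $S_0$. In the coordinates $(v,x)$ we have
$$V=v+1+x^2+x,\qquad P_1=v(v+x)(v+x+1),\qquad P_2=Vx^2(x+1)^2 .$$
The surface $\widetilde S$ is the disjoint union of the open subset $\Omega=\{P_1P_2\ne0\}$ of the $(v,x)$-plane and the curves $\Gm\times\{p\}$, where $p$ runs over the common zeros of $P_1$ and $P_2$.

By Poincar\'e duality and Kummer theory, the dual of $H^3_c(\Omega,\gf_3)$ is the group of units of $\Omega$ modulo cubes. The dual of $H^3_c(\widetilde S,\gf_3)$ is the subgroup of units whose order along each curve $\Gm\times\{p\}$ is divisible by $3$. The anti-invariant classes of units are represented by
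$$\Big(\frac{x}{x+1}\Big)^{k}\Big(\frac{v+x}{v+x+1}\Big)^{l}.$$
The order along $\Gm\times\{p\}$ is the intersection number at $p$ with the generic curve $\beta P_1+P_2=0$. At $p=(0,0)$ this curve meets $x=0$ and $v+x=0$ with multiplicities $2$ and $2$. At $p=(1,0)$ it meets $x=0$ and $v+x+1=0$ with multiplicities $1$ and $4$. So the two orders are $2k+2l$ and $k-4l$. Both are divisible by $3$ only when $k\equiv l\equiv0\pmod 3$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{eig}}

Form an \'etale cover of $Z$ with group $S_3\times S_3\times\mathbb Z/2$ by adjoining the ordered roots $t_i$ of $t^3+t+\beta$, the ordered roots $T_i$ of $t^3+t+B$, and a root $r$ of $r^2+r=F$. Let $\cG$ be the $\mathbb Q_3$-sheaf attached to $\rho\otimes\rho\otimes\varepsilon$, where $\varepsilon$ is the nontrivial character of $\mathbb Z/2$.

\textbf{Step 1: the dimension.} The sheaf $\cL(1/\beta)$ is nontrivial on $\Gm$. By \eqref{disc} it becomes trivial over the splitting field of the cubic, so it corresponds to $\sgn$. A $\mathbb Z_3$-lattice for $\std$ reduces modulo $3$ to a module with composition factors $1$ and $\sgn$. Hence the reduction of $\cG$ is $\cM_{11}$ when $\rho=\sgn$. When $\rho=\std$, it is a successive extension of the four sheaves $\cM_{ij}$.

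Reduction modulo $3$ cannot decrease Betti numbers. By Lemmas \ref{fib} and \ref{betti}, $H^k_c(Z,\cG)=0$ unless $k\in\{4,5\}$, and the total dimension is at most
$$3,\qquad 3+2+2+3=10,\qquad 23,\qquad 11+17+17+23=68$$
in the four cases.

\textbf{Step 2: the trace formula for large exponents.} Since $F\circ\Phi=F+R^2+R$, the map $\Phi$ lifts to the cover by $(t_i,T_i,r)\mapsto(T_i,t_i^2,r+R)$. The square of this lift is Frobenius. The lift and the exchange of the two factors $\rho$ give an isomorphism $\Phi^*\cG\cong\cG$. So $\Phi$ acts on $H^k_c(Z,\cG)$, and its square acts as Frobenius.

Over a fixed point of $\Phi^n$, the $n$-th power of the lift sends $r$ to $r+\tr(R)$. It exchanges the two triples of roots by two bijections whose composite is $t\mapsto t^q$. The trace on the stalk of $\cG$ is therefore $\rho(\beta)\psi(R)$. By \eqref{W}, the sum of these traces over the fixed points is $(-1)^eE_{e,\rho}(n)$.

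Let $a(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $\Phi$ on $H^4_c$, minus its multiplicity on $H^5_c$. Put $p_j=\sum_\lambda a(\lambda)\lambda^j$. Fujiwara's theorem \cite{Fuj,Var} states that the Lefschetz formula, with the traces on stalks as local terms, holds for a finite morphism composed with a sufficiently high power of Frobenius. It gives
\begin{equation}\label{lef}
p_n=(-1)^eE_{e,\rho}(n)
\end{equation}
for all large odd $n$. For even $j$, Grothendieck's trace formula shows that $p_j$ is an integer.

By Deligne's theorem \cite{Del}, each eigenvalue on $H_c^k$ is algebraic, and all its conjugates have absolute value $2^{w/4}$ for one integer $w\le k$. All $p_j$ with $j$ large are integers, so $a(\lambda)$ is invariant under $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. In particular every $p_j$ is rational.

\textbf{Step 3: all odd exponents.} Fix an odd $n$ and let $\ell$ be a large prime. The map $x\mapsto x^{2^n}$ permutes the pairs $(\beta,v)$ in the sum $E_{e,\rho}(n\ell)$ and preserves their terms. Its orbits have size $1$ or $\ell$, and the fixed pairs give exactly the terms of $E_{e,\rho}(n)$. So $E_{e,\rho}(n\ell)\equiv E_{e,\rho}(n)\pmod\ell$. Also $p_{n\ell}\equiv p_n^\ell\equiv p_n\pmod \ell$. Hence the two sides of \eqref{lef} are congruent modulo all large primes, and \eqref{lef} holds for every odd $n$.

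\textbf{Step 4: the largest eigenvalues cancel.} If $|\lambda|>2$, then $w=5$ and $\lambda\bar\lambda=4\sqrt2$. Invariance under complex conjugation gives $a(\lambda)=a(4\sqrt2/\lambda)$ for all such $\lambda$. Applying an automorphism that sends $\sqrt2$ to $-\sqrt2$ gives $a(\lambda)=a(-4\sqrt2/\lambda)$ as well. Hence $a(\lambda)=a(-\lambda)$, and these eigenvalues contribute nothing to $p_n$ for odd $n$.

The remaining eigenvalues satisfy $|\lambda|\le2$. Since $-\lambda^n=(-\lambda)^n$ for odd $n$, all signs can be absorbed into them. This completes the proof. \qed

\section{Binary linear codes from $f_0$ and $f_1$}

\begin{table}[!t]
\centering
\caption{The weight distribution of $\C_{D(f_e)}$, with $\Delta=\Delta_e(n)$}\label{dist}
\begin{tabular}{cc}
\hline
Weight & Multiplicity\\
\hline
$0$&$1$\\
$2^{n-2}-2^m$&$(M_n+\Delta)/2$\\
$2^{n-2}-2^{m-1}$&$2^{n-2}-2M_n+2^{m-1}-\Delta$\\
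$2^{n-2}$&$2^{n-1}-1+3M_n$\\
$2^{n-2}+2^{m-1}$&$2^{n-2}-2M_n-2^{m-1}+\Delta$\\
$2^{n-2}+2^m$&$(M_n-\Delta)/2$\\
\hline
\end{tabular}
\end{table}

\begin{Lemma}\label{tab}
For odd $n\ge5$, $\C_{D(f_e)}$ is a $[2^{n-1}-1,n]$ code with the weight distribution in Table \ref{dist}. It has three weights for $n=5,7$. For $n\geq9$ it has five weights if and only if $|\Delta_e(n)|<M_n$.
\end{Lemma}

\begin{proof}
For $b\ne0$ we have $|W_e(b)|\le2^{m+2}<q$, so the dimension is $n$. Let $N_j$ be the number of $b\ne0$ with $W_e(b)=j2^{m+1}$. Then $N_2+N_{-2}=M_n$ and $N_2-N_{-2}=\Delta$. By \eqref{mom},
$$N_1+N_{-1}=2^{n-1}-4M_n,\qquad N_1-N_{-1}=2^m-2\Delta .$$
This gives the table, and $M_5=M_7=0$. For $n\ge9$, \eqref{Mb} gives $3M_n<q/8$. Hence $N_{\pm1}\ge q/4-3M_n-2^{m-1}>0$, and only the two extreme weights can fail to occur.
\end{proof}

\subsection{The code $\C_{D(f_0)}$}

\begin{Th}\label{Th0}
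Let $n=2m+1\ge5$. Then $\C_{D(f_0)}$ is a $[2^{n-1}-1,n]$ code with the weight distribution in Table \ref{dist}, where
$$\Delta=\begin{cases}2^{m-1},&\text{if }3\mid n,\\0,&\text{otherwise.}\end{cases}$$
It has three weights for $n=5,7$. For every $n\ge9$ it has five weights and minimum distance $2^{n-2}-2^m$.
\end{Th}

\begin{proof}
We first check the formula for $\Delta_0(n)$ for all odd $n\le11$.
\begin{itemize}
\item For $n=1,5,7$ it holds because $M_n=0$.
\item For $n=3$ it follows from $M_3=1$ and \eqref{one}.
\item For $n=9$ we have $M_9=10$. The first row of Table \ref{cert} has $\beta=\texttt{11A}\notin\gf_8$, so it gives nine conjugate elements with $W_0(b)>0$. Also $W_0(1)=-2^6$. Hence $\Delta_0(9)=8$.
\item For $n=11$ we have $M_{11}=44$. The four rows of Table \ref{cert} have different pairs $(\tr(b),W_0(b))$, so they lie in four different conjugacy classes. Each class has size $11$, since $b=1$ is not split. Two classes have each sign, so $\Delta_0(11)=0$.
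\end{itemize}

We now use a consequence of Newton's identities. Suppose that the power sums of at most $2k$ complex numbers vanish for the exponents $1,3,\dots,2k-1$. Then all their elementary symmetric functions of odd degree vanish, and hence so do all their odd power sums.

By Proposition \ref{eig}, $E_{0,\sgn}(n)-2^n$ is the $n$-th power sum of at most four numbers. For $n=1$ and $n=3$ we have $W_0(1)=q$, so $W_0(b)=0$ for the other $b\neq0$ by \eqref{mom}. In both cases $\sgn(1)=1$, so the power sum vanishes. Hence $E_{0,\sgn}(n)=q$ for all odd $n$, and \eqref{DE} becomes
$$3\cdot2^{m+2}\Delta_0(n)=q+E_{0,\std}(n).$$

Let $\xi$ be a complex primitive cube root of unity. The asserted value of $\Delta_0(n)$ is now equivalent to
$$E_{0,\std}(n)-(2\xi)^n-(2\bar\xi)^n=0 .$$
By Proposition \ref{eig}, the left side is the $n$-th power sum of at most twelve numbers. It vanishes for $n=1,3,\dots,11$, so it vanishes for all odd $n$.

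Finally, $M_9=10>8$, and \eqref{Mb} gives $M_n>2^{m-1}$ for $n\ge11$. Lemma \ref{tab} completes the proof.
\end{proof}

\begin{example}
For $n=13$, $\C_{D(f_0)}$ is a $[4095,13,1984]$ code with weight enumerator
$$1+91z^{1984}+1716z^{2016}+4641z^{2048}+1652z^{2080}+91z^{2112}.$$
\end{example}

\begin{Rem}
\emph{The multiplicities in Theorem \ref{Th0} coincide with those found by Johansen and Helleseth \cite{JH} for the cross-correlation of $m$-sequences with decimation $5/3$. In particular, $48M_n$ is their number $A_1$. We do not know a bijection that explains this.}
\end{Rem}

\subsection{The code $\C_{D(f_1)}$}

\begin{Th}\label{Th1}
Let $n=2m+1\ge5$. Then $f_1$ is two-to-one, and $\C_{D(f_1)}$ is a $[2^{n-1}-1,n]$ code with the weight distribution in Table \ref{dist}, where
$$|\Delta|\le\frac{40}{3}\,2^m .$$
It has three weights for $n=5,7$. For every $n\ge9$ it has five weights and minimum distance $2^{n-2}-2^m$. Each of the two extreme weights occurs $2^n/96+O(2^{n/2})$ times.
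\end{Th}

\begin{proof}
The two-to-one property follows from \eqref{fg}, and the table from Lemma \ref{tab}. By \eqref{DE} and Proposition \ref{eig},
$$6\cdot2^{m+2}|\Delta_1(n)|\le(1+23+2\cdot68)q=160q .$$
This is the stated bound. With \eqref{Mb} it gives the asymptotic formula.

The bound implies $48|\Delta_1(n)|<453\sqrt q$. By \eqref{Mb} we therefore have $|\Delta_1(n)|<M_n$ once $\sqrt q\ge472$, that is, for $n\ge19$. For $n=9,11,13,15,17$, Table \ref{cert} and \eqref{one} show that $W_1$ takes both values $\pm2^{m+2}$. So $|\Delta_1(n)|<M_n$ in these cases too, and Lemma \ref{tab} applies.
\end{proof}

\begin{example}
Table \ref{cert} and \eqref{one} give $\Delta_1(9)=8$ and $\Delta_1(11)=0$. For $n=9$, $\C_{D(f_1)}$ is a $[255,9,112]$ code with weight enumerator
$$1+9z^{112}+108z^{120}+285z^{128}+108z^{136}+z^{144}.$$
\end{example}

\subsection{The code $\C_{f_0}=\C_{f_1}$}

The functions $f_0$ and $f_1$ differ by a linear function, so they give the same code in the first construction.

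\begin{Th}\label{Th2}
Let $n=2m+1\geq5$, and put
$$n_1=2^{n-1}-4M_n,\qquad n_3=2^{n-1}-1+4M_n-L_n,\qquad n_5=L_n .$$
Then $\C_{f_1}$ is a $[2^n-1,2n]$ code. For $d=1,3,5$ it has $n_d\big(2^{n-d-1}\pm2^{(n-d-2)/2}\big)$ words of weight $2^{n-1}\mp2^{(n+d-2)/2}$. All its other nonzero words have weight $2^{n-1}$.
\end{Th}

\begin{proof}
Let $b\ne0$, and let $d_b$ be the dimension of the radical of $\tr(bf_0(x))$. Restrict the bilinear form of $\tr(bg(v))$ to the hyperplane $T_0$. The restriction has a radical of dimension $\dim V_b+1$ if $V_b\subseteq T_0$, and of dimension $\dim V_b-1$ otherwise. By \eqref{fg}, $d_b$ equals $\dim V_b+2$ in the first case and $\dim V_b$ in the second.

By Lemma \ref{rad} and Proposition \ref{abs}, $d_b\in\{1,3,5\}$, and $d_b=5$ for exactly $L_n$ elements $b$. Next, $d_b=1$ if and only if $V_b=\{0,w\}$ with $\tr(w)=1$. Since $\tr(bg(v))$ is balanced, it does not vanish on $V_b$. So this condition is equivalent to $|W_0(b)|=2^{m+1}$, which holds for $N_1+N_{-1}=n_1$ elements $b$.

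Thus $d_b=d$ for exactly $n_d$ elements $b$, and the multiplicities follow from Section II-B. As $L_5=0$, we always have $d_b<n$, so the dimension is $2n$.
\end{proof}

\section{Conclusion}

We have proved the conjecture of Li, Li, Helleseth and Qu on $f_1$, and Ding's conjecture on the Welch function, in every odd dimension. The weight distributions of $\C_{D(f_0)}$ and of $\C_{f_0}=\C_{f_1}$ are now explicit. That of $\C_{D(f_1)}$ is explicit apart from the integer $\Delta_1(n)$. By \eqref{DE} and Proposition \ref{eig}, the sequence $\Delta_1(2m+1)$ satisfies a linear recurrence of order at most $92$, which we have not computed.

\begin{Prob}
Find the minimal linear recurrence satisfied by $\Delta_1(2m+1)$.
\end{Prob}

\end{document}
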